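\documentclass[reqno]{amsart}
\usepackage{times,amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rems}[thm]{Remarks}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\ml}{\mathcal{L}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Om}{\Omega}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\ve}{\varepsilon}
\newcommand{\cc}{\xrightarrow{cc}}
\newcommand{\dhr}{\hookrightarrow\hookrightarrow}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\sfc}{\mathsf{c}}
\newcommand{\sfD}{\mathsf{D}}
\newcommand{\sfm}{\mathsf{m}}
\newcommand{\sfb}{\mathsf{b}}
\newcommand{\hyp}[1]{\parbox{0.86\textwidth}{#1}}

\title[Global Bifurcation of Positive Equilibria]{Global Bifurcation of Positive Equilibria in Population Models with Reducible Reproduction or Degenerate Diffusion}
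\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For age-structured population models with density dependent diffusion, an unbounded continuum of positive equilibria is shown to bifurcate from the trivial equilibrium as soon as the net reproduction operator at zero density has positive spectral radius. Apart from this, only continuity, compactness, and positivity are assumed, and the continuum consists of saturated equilibria. Global bifurcation is then established for diffusion of porous medium type, where the linearization is not compact. Under linear growth conditions, which cannot be relaxed to higher powers, every total population size occurs on the continuum.
\end{abstract}

\keywords{Population models, age structure, degenerate diffusion, global bifurcation, saturated equilibria.}

\maketitle

\section{Introduction}

\noindent We study the equilibria of a population that is structured by age and position, and whose dispersal and vital rates depend on its own density. They are the nonnegative solutions $u:J\to E_0$ of
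\begin{align}
\partial_a u+\A(u)u&=0\ ,\qquad a\in J\ ,\label{1}\\
u(0)&=n\,\ell(u)\ .\label{2}
\end{align}
Here $J=[0,a_m)$ is the age interval, $E_0$ is an ordered Banach space of spatial distributions, and $\A(u)$ describes diffusion and mortality. The birth term is typically $\ell(u)=\int_J b(u,a)u(a)\,\rd a$, and $n\ge0$ scales the fertility. Let $\Pi_u$ be the solution operator of the linear equation obtained by freezing $u$ in $\A(u)$, and let $Q_uw=\int_J b(u,a)(\Pi_uw)(a)\,\rd a$ be the net reproduction operator. Then the problem becomes
$$u=\Pi_uu(0)\ ,\qquad u(0)=nQ_uu(0)\ ,$$
and nontrivial equilibria are expected to branch off from $u=0$ at $n_0=1/r(Q_0)$, where $r$ denotes the spectral radius.

Without diffusion this was confirmed by Cushing \cite{Cushing}. With diffusion, Walker proved local bifurcation in \cite{W09} and obtained an unbounded continuum of positive solutions in \cite[Thm.2.7]{W10}. In that theorem the density enters $\A(u)$ only through lower order terms. Moreover, $r(Q_0)$ is simple and is the only eigenvalue with a positive eigenvector, and the positive eigenvectors of every $Q_u$ are interior points of the cone. A variant without interior points, \cite[Thm.2.8]{W10}, needs symmetry and multiplicity conditions instead. The strongest result known to us is \cite[Thm.3.3]{W13} (see also \cite[Thm.3.7]{W18}), which rests on \cite{ShiWang} and admits quasilinear diffusion. It assumes $C^1$-dependence on $u$ in operator norm, maximal regularity on the segment from $\A(0)$ to $\A(u)$, a separable dual space, a cone with interior points, and strong positivity of $Q_0$. For analytic coefficients, \cite[Thm.4.1]{W13} provides a global curve. In all these results the diffusion is nondegenerate. Also, what is shown to be unbounded is the pair $(n,u)$, with $u$ measured in the norm of maximal regularity, and this does not say that the population becomes large. Fixed point approaches to single equilibria can be found in \cite[Sect.3]{W10} and \cite{CF}.

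In Section~\ref{S2} we remove the lower order structure, differentiability, simplicity, irreducibility, and interior points. The only spectral assumption left is $r(Q_0)>0$, which is necessary for bifurcation. We also strengthen the conclusion. Call an equilibrium \emph{saturated} if $n\,r(Q_u)=1$, so that no rare subpopulation can grow geometrically in the environment set by $u$. This is a restriction when $Q_u$ is reducible, as for several species. Theorem~\ref{T1} yields an unbounded continuum of saturated equilibria which meets the trivial branch only at $(n_0,0)$. For quasilinear problems, Corollary~\ref{C1} adds that $u$ itself is unbounded, even in weaker norms, unless the continuum approaches a state with $r(Q_u)=0$.

In Section~\ref{S3} we pass to diffusion which may degenerate at zero density, such as the crowding-driven dispersal $\Delta u^m$ of Gurtin and MacCamy \cite{GM}. Then $Q_0$ is a multiplication operator, and bifurcation has to take place from its essential spectrum. Theorem~\ref{T2} gives a continuum emanating from $(n_0,0)$ that is unbounded in $\R\times L_1$. It also gives conditions under which an equilibrium exists for every $n>n_0$, and for every prescribed total population. Nondegenerate diffusion with coefficients merely measurable in age and position is included. We know of no earlier bifurcation result for \eqref{1}, \eqref{2} in either situation.

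The proofs draw on several older ideas. Global bifurcation in cones without simplicity is due to Dancer \cite{Dancer}, and part (b) of Theorem~\ref{T1} is an adaptation of his theorem. The notion of saturation, and its detection by a small immigration term, come from Hofbauer's work on finite-dimensional systems \cite{Hofbauer}. A similar perturbation occurs in Rabinowitz's proof of the Krein-Rutman theorem \cite{Rab}. In Section~\ref{S3} we use the smoothing argument of Nash \cite{Nash}, the logarithmic test function of Nash and Moser \cite{Moser}, and weighted $L_2$-estimates as in \cite{Davies}. A small diffusion limit related to Lemma~\ref{L7} was obtained in one space dimension in \cite{KPZ}.

We write $\ml$, $\K$, and $\K_+$ for bounded, compact, and positive compact linear operators, and $\dhr$ for a compact embedding. A continuum is a closed connected set. For bounded linear operators, $S_j\cc S$ means that $S_j\to S$ strongly and that $\{S_jw_j\}$ is relatively compact for every bounded sequence $(w_j)$. This is the collectively compact convergence of \cite{Anselone}. It follows from norm convergence of compact operators, and it implies $S_jw_j\to Sw$ whenever $w_j\to w$.

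\subsection*{General assumptions.}
The real Banach space $E_0$ is ordered by a closed convex cone $E_0^+$ with $E_0^+\cap(-E_0^+)=\{0\}$, and $E_1\dhr E_0$ is dense. For $a_m\in(0,\infty]$ and a fixed $p\in(1,\infty)$ we put
$$\E_0:=L_p(J,E_0)\ ,\quad \E_1:=L_p(J,E_1)\cap W_p^1(J,E_0)\ ,\quad E:=(E_0,E_1)_{1-1/p,p}\ .$$
Then $\gamma u:=u(0)$ defines $\gamma\in\ml(\E_1,E)$, and $E$ is separable since $E_1\dhr E$ is dense \cite{LQPP}. We assume that the span of $E^+:=E\cap E_0^+$ is dense in $E$. The Krein-Rutman theorem \cite[Appendix]{Schaefer} then states: if $Q\in\K_+(E)$ and $r(Q)>0$, then $r(Q)$ is an eigenvalue of both $Q$ and its dual $Q'$, with positive eigenvectors.

\section{Global Bifurcation of Saturated Equilibria}\label{S2}

Let $\A(u)\in\ml(\E_1,\E_0)$ and $\ell(u)\in E$ be given for $u\in\E_1$, and set
$$\M:=\{u\in\E_1\,;\,\partial_au+\A(u)u=0\,,\ \gamma u\in E^+\}\ .$$
A \emph{positive solution} is a pair $(n,u)\in(0,\infty)\times(\M\setminus\{0\})$ satisfying \eqref{2}. For the age equation we suppose that
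\begin{equation}\label{H1}
\hyp{there is $T\in C(\E_1\times E^+,\E_1)$ such that $u=T(u,B)$ if and only if $u\in\M$ and $\gamma u=B$; $T$ maps the product of a bounded and a compact set to a relatively compact set; and $\|T(u,0)\|_{\E_1}=o(\|u\|_{\E_1})$ as $u\to0$.}
\end{equation}
For the birth term we suppose that
\begin{equation}\label{H2}
\ell\in C(\E_1,E)\ \text{maps bounded sets to relatively compact sets}\ .
\end{equation}
Positivity is needed only on $\M$:
\begin{equation}\label{H3}
\hyp{each $u\in\M$ is nonnegative, vanishes if $\gamma u=0$, and satisfies $\ell(u)=Q_u\gamma u$ with a given operator $Q_u\in\K_+(E)$.}
\end{equation}
Finally, we use one of the two conditions
\begin{align}
&Q_{u_j}\cc Q_u\quad\text{whenever } u_j\to u \text{ in }\M\ ,\label{H4}\\
&\|\ell(u)-Q_0\gamma u\|_E=o(\|\gamma u\|_E)\quad\text{as } u\to0\text{ in }\M\ .\label{H5}
\end{align}
We begin with three lemmas. The first is known from \cite{Anselone}, and positivity allows a short proof.

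\begin{lem}\label{L1}
If $Q_j\cc Q$ with $Q_j,Q\in\K_+(E)$, then $r(Q_j)\to r(Q)$.
\end{lem}

\begin{proof}
The sequence $(r(Q_j))$ is bounded. Suppose that a subsequence tends to $\rho>0$. Normalized eigenvectors of $Q_j$ for $r(Q_j)$ then accumulate at an eigenvector of $Q$ for $\rho$. Hence $\limsup r(Q_j)\le r(Q)$.

If $\liminf r(Q_j)<r(Q)$, there is a number $\lambda$, not an eigenvalue of $Q$, with $r(Q_j)<\lambda<r(Q)$ along a subsequence. Take $w\in E^+\setminus\{0\}$ with $Qw=r(Q)w$ and put $x_j:=(\lambda-Q_j)^{-1}w\in E^+$. If $(x_j)$ were unbounded, $x_j/\|x_j\|$ would accumulate at an eigenvector of $Q$ for $\lambda$. So $(x_j)$ is bounded, and it accumulates at some $x\in E^+$ with $(\lambda-Q)x=w$. But then $x=w/(\lambda-r(Q))\in-E^+\setminus\{0\}$, a contradiction.
\end{proof}

\begin{lem}\label{L2}
There is $\psi\in E^+\setminus\{0\}$ with the following property. If $w=nQw+c\psi$ with $Q\in\K_+(E)$, $w\in E^+$, $n\ge0$, and $c>0$, then $n\,r(Q)<1$.
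\end{lem}

\begin{proof}
Let $(\psi_k)$ be dense in $E^+$ and $\psi:=\sum_k2^{-k}\psi_k/(1+\|\psi_k\|)$. A positive functional vanishing at $\psi$ vanishes on $E^+$ and hence is zero. If $r(Q)>0$, a positive eigenvector $\varphi$ of $Q'$ for $r(Q)$ therefore gives $(1-n\,r(Q))\langle\varphi,w\rangle=c\langle\varphi,\psi\rangle>0$.
\end{proof}

\begin{lem}\label{L3}
Let $\mathfrak X$ be a closed subset of a Banach space, and suppose its bounded subsets are relatively compact. Let $\mathfrak C$ be a bounded component of $\mathfrak X$. Then every open set $W\supset\mathfrak C$ contains a compact set $K$ such that $\mathfrak C\subset K\subset\mathfrak X$ and $\mathfrak X\setminus K$ is closed.
\end{lem}

\begin{proof}
We may assume $W$ bounded. No connected subset of the compact set $\mathfrak X\cap\overline W$ meets both $\mathfrak C$ and $\partial W$. By Whyburn's lemma \cite[Lem.29.1]{Deimling}, it is the disjoint union of compact sets $K\supset\mathfrak C$ and $K'\supset\mathfrak X\cap\partial W$. Then $K\subset W$ and $\mathfrak X\setminus K=K'\cup(\mathfrak X\setminus W)$.
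\end{proof}

\begin{thm}\label{T1}
Suppose \eqref{H1}-\eqref{H3} and $r(Q_0)>0$. Put $n_0:=1/r(Q_0)$.
\begin{itemize}
\item[(a)] If \eqref{H4} holds, then the component $\mathfrak C$ of $(n_0,0)$ in
$$\mathfrak S:=\{(n,u)\in\R^+\times\M\,;\,\gamma u=n\ell(u)\,,\ n\,r(Q_u)=1\}$$
is an unbounded continuum in $\R\times\E_1$. All its points other than $(n_0,0)$ are saturated positive solutions.
\item[(b)] Let $\mathfrak P$ consist of the positive solutions and of the points $(n,0)$ for which $1/n>0$ is an eigenvalue of $Q_0$ with an eigenvector in $E^+$. If \eqref{H5} holds, then the component of $(n_0,0)$ in $\mathfrak P$ is an unbounded continuum in $\R\times\E_1$.
\end{itemize}
\end{thm}

\begin{proof}
Let $\mathfrak X:=\mathfrak S$ in case (a) and $\mathfrak X:=\mathfrak P$ in case (b). Put $\mathfrak I:=[0,n_0]\times\{0\}$. In both cases $\mathfrak X\cap\mathfrak I=\{(n_0,0)\}$.

\emph{Step 1: immigration.} Dugundji's theorem \cite{Deimling} provides a continuous retraction $\varrho:E\to E^+$. With $\psi$ from Lemma~\ref{L2}, define
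$$F_\ve(n,u):=T\big(u\,,\,n\varrho(\ell(u))+\ve\psi\big)\ ,\qquad(\ve,n,u)\in[0,1]\times\R^+\times\E_1\ .$$
This map is continuous and compact by \eqref{H1} and \eqref{H2}. Since $\ell(u)\in E^+$ for $u\in\M$, the solutions of $u=F_\ve(n,u)$ form the set
$$\mathfrak Z_\ve:=\{(n,u)\in\R^+\times\M\,;\,\gamma u=nQ_u\gamma u+\ve\psi\}\ .$$
Consequently, a bounded sequence $(n_j,u_j)\in\mathfrak Z_{\ve_j}$ with $\ve_j\to0$ has a subsequence converging to a point of $\mathfrak Z_0$. Also $\mathfrak X\subset\mathfrak Z_0$. If $(n,u)\in\mathfrak Z_0$ and $u\ne0$, then $\gamma u$ is an eigenvector of $Q_u$ by \eqref{H3}, so that
\begin{equation}\label{ge1}
n>0\quad\text{and}\quad n\,r(Q_u)\ge1\ .
\end{equation}

\emph{Step 2: limits.} We claim that $\mathfrak X$ is closed and that
\begin{equation}\label{lim}
\mathfrak Z_{\ve_j}\ni(n_j,u_j)\to(n,u)\ ,\quad0<\ve_j\to0\qquad\Longrightarrow\qquad(n,u)\in\mathfrak X\cup\mathfrak I\ .
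\end{equation}
In case (a), $r(Q_u)$ is continuous on $\M$ by Lemma~\ref{L1}, so $\mathfrak S$ is closed. In the situation of \eqref{lim}, Lemma~\ref{L2} gives $n_jr(Q_{u_j})<1$, whence $n\,r(Q_u)\le1$. Thus $(n,u)\in\mathfrak I$ if $u=0$, while $(n,u)\in\mathfrak S$ by \eqref{ge1} if $u\neq0$.

In case (b), limits with $u\ne0$ belong to $\mathfrak P$. So let $(n_j,u_j)\in\mathfrak Z_{\ve_j}$ tend to $(n,0)$, where $u_j\neq0$ and $0\le\ve_j\to0$. Note that $u_j\ne0$ is automatic if $\ve_j>0$. By \eqref{H5}, the unit vectors $w_j:=\gamma u_j/\|\gamma u_j\|$ satisfy
$$w_j=n_jQ_0w_j+c_j\psi+o(1)\ ,\qquad c_j:=\ve_j/\|\gamma u_j\|\ .$$
Hence $(c_j)$ is bounded. As $Q_0$ is compact, a subsequence yields a unit vector $w\in E^+$ and $c\ge0$ with $w=nQ_0w+c\psi$. If $c>0$, then $(n,0)\in\mathfrak I$ by Lemma~\ref{L2}, and if $c=0$, then $(n,0)\in\mathfrak P$. This proves \eqref{lim}. Taking $\ve_j=0$ shows that $\mathfrak P$ is closed, because the eigenvalues of $Q_0$ can accumulate only at $0$.

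\emph{Step 3: degree.} Suppose that the component of $(n_0,0)$ in $\mathfrak X$ is bounded, and take $K$ from Lemma~\ref{L3}. The compact set $K\cup\mathfrak I$ is disjoint from the closed set $\mathfrak X\setminus K$. It thus has a bounded, relatively open neighborhood $\mathcal O$ in $\R^+\times\E_1$ with $\partial\mathcal O\cap(\mathfrak X\cup\mathfrak I)=\emptyset$. By Step 1 and \eqref{lim}, there is $\ve_0>0$ such that
$$\partial\mathcal O\cap\mathfrak Z_\ve=\emptyset\ ,\qquad0<\ve\le\ve_0\ .$$
Put $\mathcal O_n:=\{u\,;\,(n,u)\in\mathcal O\}$. By \eqref{H1} and \eqref{H3}, the only fixed point of $F_0(0,\cdot)=T(\cdot,0)$ is $0\in\mathcal O_0$. Its index is $1$ since $T(u,0)=o(\|u\|)$. We use the homotopy invariance of the Leray-Schauder degree, first in $\ve\in[0,\ve_0]$ and then, with varying domains, in $n$. This gives
$$1=\deg\big(1-F_{\ve_0}(0,\cdot),\mathcal O_0,0\big)=\deg\big(1-F_{\ve_0}(n,\cdot),\mathcal O_n,0\big)\ ,\qquad n\ge0\ .$$
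This is impossible, as $\mathcal O_n$ is empty for large $n$.
\end{proof}

\begin{rems}\label{R1}
\upshape
(a) Theorem~\ref{T1}(b) contains \cite[Thm.2.7]{W10}. There $\A(u)=\A_0+\A_*(u)$, where $\A_0$ has maximal regularity and $u\mapsto\A_*(u)u$ is continuous, compact, and $o(\|u\|)$ as a map $\E_1\to\E_0$. So
$$T(u,B):=(\partial_a+\A_0,\gamma)^{-1}(-\A_*(u)u,B)$$
satisfies \eqref{H1}. Conditions \eqref{H2} and \eqref{H3} are immediate from the hypotheses made there on $\ell$, on the evolution operators, and on $Q_u$. For $u\to0$ in $\M$ we have $u=\Pi_0\gamma u+o(\|u\|)$ and thus $\|u\|=O(\|\gamma u\|)$. Since $\ell$ is linear up to $o(\|u\|)$, \eqref{H5} follows.

(b) The assumption $r(Q_0)>0$ is necessary. Indeed, if positive solutions accumulate at $(n,0)$, then $n\,r(Q_0)\ge1$. This follows from \eqref{ge1} and Lemma~\ref{L1} under \eqref{H4}, and from Step 2 under \eqref{H5}.

(c) If the data are given only on the closure of an open zero-neighborhood $\mathcal U\subset\E_1$, the continuum is unbounded or meets $\R\times\partial\mathcal U$. Otherwise Lemma~\ref{L3} would allow us to carry out Step 3 inside $\R^+\times\mathcal U$.

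(d) If the Cauchy problem for \eqref{1} is well posed on $J$ for data in $E^+$, its solution map, which does not depend on the first argument, satisfies \eqref{H1}. In this case $\A(u)$ may even depend on the highest derivatives of $u$.
\end{rems}

We now turn to quasilinear problems. Let $\E_1\dhr\F$ for a Banach space $\F$. Let $\Sigma\subset\F$ be a set which contains the $\F$-closure of each bounded subset of $\E_1$. One may take $\Sigma=\F$, or $\Sigma=\E_1$ if $\E_1$ is reflexive. Suppose that $\A(u)\in\ml(\E_1,\E_0)$ and $L(u)\in\ml(\E_1,E)$ are defined for $u\in\Sigma$, that $\ell(u)=L(u)u$, and that
\begin{equation}\label{Q1}
\hyp{for $u\in\Sigma$, $(\partial_a+\A(u),\gamma):\E_1\to\E_0\times E$ is an isomorphism, and the operators $\Pi_u:=(\partial_a+\A(u),\gamma)^{-1}(0,\cdot)$ and $Q_u:=L(u)\Pi_u$ are positive.}
\end{equation}
With $\Sigma$ carrying the topology of $\F$, suppose further that
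\begin{equation}\label{Q2}
\Pi_{u_j}\to\Pi_u\ \text{strongly and}\ L(u_j)\cc L(u)\quad\text{whenever } u_j\to u\text{ in }\Sigma\ .
\end{equation}

\begin{cor}\label{C1}
Suppose \eqref{Q1}, \eqref{Q2}, and $r(Q_0)>0$. Then Theorem~\ref{T1}(a) applies, and at least one of the following holds:
\begin{itemize}
\item[(i)] the set $\Gamma:=\{u\,;\,(n,u)\in\mathfrak C\}$ is not relatively compact in $\Sigma$, and in particular is unbounded in $\E_1$;
\item[(ii)] there are $(n_j,u_j)\in\mathfrak C$ with $n_j\to\infty$ and $u_j\to u_*$ in $\Sigma$, where $r(Q_{u_*})=0$.
\end{itemize}
If $\Sigma=\F$ and $r(Q_u)>0$ for all $u$, then $\Gamma$ is unbounded in every Banach space $X$ with $\E_1\hookrightarrow X\dhr\F$.
\end{cor}

\begin{proof}
Put $T(u,B):=\Pi_uB$. Each bounded sequence in $\E_1$ has a subsequence converging in $\Sigma$. If $u_j\to u$ in $\Sigma$, then $(\Pi_{u_j})$ is bounded by the uniform boundedness principle. Hence $\Pi_{u_j}B_j\to\Pi_uB$ for $B_j\to B$, and $Q_{u_j}\cc Q_u$. Together with \eqref{Q1} and \eqref{Q2} this gives \eqref{H1}-\eqref{H4}.

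Suppose (i) fails. Choose $(n_j,u_j)\in\mathfrak C$ with $n_j+\|u_j\|_{\E_1}\to\infty$ and $u_j\to u_*$ in $\Sigma$. By Lemma~\ref{L1}, $1/n_j\to r(Q_{u_*})$. If this limit is zero, (ii) holds. Otherwise $(n_j)$ is bounded and $\|u_j\|_{\E_1}\to\infty$, so $v_j:=u_j/\|u_j\|_{\E_1}\to0$ in $\F$. Along a subsequence, $\gamma v_j=n_jL(u_j)v_j$ converges in $E$. Then $v_j=\Pi_{u_j}\gamma v_j$ converges in $\E_1$ to a unit vector, a contradiction. The last assertion follows from (i).
\end{proof}

Given \eqref{Q1}, condition \eqref{Q2} holds if $\A:\Sigma\to\ml(\E_1,\E_0)$ and $L:\Sigma\to\K(\E_1,E)$ are norm continuous. For nonnegative fertility, Corollary~\ref{C1} therefore yields the unbounded continuum of \cite[Thm.3.3]{W13} without the other hypotheses listed in the introduction. (If $\E_1$ is not reflexive, we need maximal regularity also at $\F$-limits of bounded sequences, as does the proof of \cite[Lem.2.7]{W13}.) Alternative (ii) does occur: for $E_0=\R$, $a_m=1$, $\A=0$, and $L(u)v=(1-\int_Ju)^+\int_Jv$, the positive solutions are $u\equiv1-1/n$.

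The next example shows what saturation adds in a reducible situation.

\begin{example}
\upshape
In Corollary~\ref{C1}, consider two species $u=(u^1,u^2)$ with diagonal $\A(u)$ and $L(u)$, so that $Q_u=Q_u^1\oplus Q_u^2$. Let $r(Q_u)>0$ on $\Sigma$ and $r(Q_0^1)>r(Q_0^2)$. Suppose that $r(Q^1_u)<r(Q^2_u)$ for all $u=(u^1,0)\in\M$ of large norm. Then $\mathfrak C$ contains a coexistence state, that is, a solution with $u^1\ne0$ and $u^2\neq0$.

Indeed, otherwise $\mathfrak C$ is the union of its closed subsets $\{u^2=0\}$ and $\{u^1=0,\ n\,r(Q_u^2)=1\}$. These are disjoint because $n_0r(Q_0^2)<1$. So $u^2=0$ on $\mathfrak C$, and saturation gives $r(Q_u^2)\le1/n=r(Q_u^1)$ there. Hence $\Gamma$ is bounded, contrary to Corollary~\ref{C1}.
\end{example}

\section{Positive Equilibria for Rough and Degenerate Diffusion}\label{S3}

Let $\Om\subset\R^N$ be a bounded Lipschitz domain, $a_m<\infty$, and $G:=(0,a_m)\times\Om$. Let $V$ be $H_0^1(\Om)$ or $H^1(\Om)$, corresponding to Dirichlet or no-flux boundary conditions. We write $\|\cdot\|_q$ for the norm of $L_q(\Om)$ or $L_q(G)$. With $U(x):=\int_Ju(a,x)\,\rd a$ we consider
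\begin{equation}\label{P}
\begin{aligned}
&\partial_au-\dv\big(D(a,x,u,U)\nabla u\big)+\mu(a,x,u,U)\,u=0\ ,\\
&u(0,x)=n\int_Jb(a,x,u,U)\,u(a,x)\,\rd a\ .
\end{aligned}
\end{equation}
The coefficients are measurable in $(a,x)\in G$ and continuous in $z=(z_1,z_2)\in[0,\infty)^2$. We suppose that
\begin{equation}\label{A}
\hyp{$D$ is a symmetric nonnegative matrix, $\mu\ge0$, and $0\le b\le\bar b$ for a constant $\bar b>0$; for each $k>0$, $D$ and $\mu$ are bounded on $G\times[0,k]^2$, and there is $d_k>0$ with $D(a,x,z)\ge d_k$ for $z_1\ge k$.}
\end{equation}
At low densities we assume one of the following:
\begin{itemize}
\item[(N)] $D\ge d_0$ everywhere for some $d_0>0$;
\item[(D)] $D$, $\mu$, $b$ are continuous on $\overline G\times[0,\infty)^2$, and $D(a,x,0)=0$.
\end{itemize}
A \emph{solution} of \eqref{P} is a nonnegative $u\in L_\infty(G)\cap W_2^1(J,V')$ with three properties. First, $(u-k)^+\in L_2(J,V)$ for all $k>0$. Second, the flux
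$$D\nabla u:=\lim_{k\to0}D(\cdot,u,U)\nabla(u-k)^+$$
exists in $L_2(G)$. Third, the two equations hold in $L_2(J,V')$ and $V'$, respectively. In case (N) these are the usual bounded weak solutions. For $D=mz_1^{m-1}$ the definition gives $u^m\in L_2(J,V)$ and $D\nabla u=\nabla u^m$.

We start with the linear theory. We take $E_1=V$, $E_0=V'$, and $p=2$, so that $E=L_2(\Om)$ and $\E_1\dhr L_2(G)$. Call a triple $\sfc=(\sfD,\sfm,\sfb)$ of bounded measurable functions on $G$ \emph{regular} if $\sfD$ is symmetric and uniformly positive definite and $\sfm,\sfb\ge0$. By Lions' theorem, the problem
$$\partial_av-\dv(\sfD\nabla v)+\sfm v=f\ ,\qquad v(0)=w$$
has a unique solution $v\in\E_1$ for $(f,w)\in\E_0\times E$. It satisfies $\|v\|_{\E_1}\le C(\|f\|_{\E_0}+\|w\|_2)$, where $C$ depends on $\sfc$ only through its bounds and its ellipticity constant. For $f=0$ we write $v=\Pi^\sfc w$, and we put
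$$L^\sfc v:=\int_J\sfb v\,\rd a\ ,\qquad Q^\sfc:=L^\sfc\Pi^\sfc\ .$$
The usual truncation arguments show that $\Pi^\sfc$ is positive and that $\|v(a)\|_q\le\|w\|_q$ for $q=1,2,\infty$. For $w\ge0$, testing with $v$ and with $\min\{v,k\}$ gives
\begin{equation}\label{en}
\int_G\sfD\nabla v\cdot\nabla v\le\|w\|_2^2\ ,\qquad\int_{\{v\le k\}}\sfD\nabla v\cdot\nabla v\le k\|w\|_1\ ,\qquad\int_G\sfm v\le\|w\|_1\ .
\end{equation}
For the last inequality one divides by $k$ and lets $k\to0$.

In case (N) let $r_0:=r(Q^{\sfc})$ with $\sfc=(D,\mu,b)(\cdot,0)$. In case (D) the net reproduction operator at zero density is multiplication by
\begin{equation}\label{R0}
R_0(x):=\int_Jb(a,x,0)\,e^{-\int_0^a\mu(s,x,0)\,\rd s}\,\rd a\ ,
\end{equation}
and we let $r_0:=\max_{\overline\Om}R_0$.

\begin{lem}\label{L4}
Let $\sfc_j\to\sfc$ in measure, where all triples are regular with common bounds and a common ellipticity constant. Then $\Pi^{\sfc_j}\to\Pi^\sfc$ strongly, $L^{\sfc_j}\cc L^\sfc$, and $r(Q^{\sfc_j})\to r(Q^\sfc)$.
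\end{lem}

\begin{proof}
Let $v=\Pi^\sfc w$. Then $\Pi^{\sfc_j}w-v$ solves the problem for $\sfc_j$ with zero initial value and $f=\dv((\sfD_j-\sfD)\nabla v)-(\sfm_j-\sfm)v$. This tends to $0$ in $\E_0$ by dominated convergence. Next, a bounded sequence $(v_j)$ in $\E_1$ has a subsequence converging in $L_2(G)$, and $(\sfb_jv_j)$ then converges in $L_2(G)$ as well. Hence $L^{\sfc_j}\cc L^\sfc$ and $Q^{\sfc_j}\cc Q^\sfc$, and Lemma~\ref{L1} applies.
\end{proof}

The next estimate needs ellipticity only where the solution is large.

\begin{lem}\label{L5}
Let $\sfc$ be regular, $w\ge0$, $v=\Pi^\sfc w$, and $k>0$. If $\sfD\ge d>0$ on $\{v>k\}$, then
$$v(a)\le k+Ca^{-N/2}\|w\|_1\ ,\qquad0<a<a_m\ ,$$
where $C$ depends only on $\Om$, $a_m$, and $d$.
\end{lem}

\begin{proof}
Put $\tilde\sfD:=\sfD$ on $\{v>k\}$ and $\tilde\sfD:=d$ elsewhere. Let $y\ge0$ solve $\partial_ay=\dv(\tilde\sfD\nabla y)$ with $y(0)=w$. We have $\tilde\sfD=\sfD$ wherever $\zeta:=(v-y-k)^+$ is positive. Testing the difference of the equations with $\zeta$ thus gives $\frac{\rd}{\rd a}\|\zeta\|_2^2\le0$, and so $v\le k+y$.

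By Nash's inequality $\|y\|_2^{2+4/N}\le C\|y\|_{H^1}^2\|y\|_1^{4/N}$, the function $Y:=e^{-2da}\|y\|_2^2$ satisfies $Y'\le-c\,Y^{1+2/N}\|w\|_1^{-4/N}$ with $c=c(\Om,d)>0$. Hence $\|y(a)\|_2\le Ca^{-N/4}\|w\|_1$. The adjoint equation is of the same type after reversing age, so duality gives $\|y(a)\|_\infty\le Ca^{-N/4}\|y(a/2)\|_2$. The two bounds together prove the claim.
\end{proof}

The following lower bound for the spectral radius does not involve the ellipticity constant, and it is linear in $\sfD$ and $\sfm$. Both features will be used.

\begin{lem}\label{L6}
Let $\sfc$ be regular and $\phi\in C_c^1(\Om)$ with $\|\phi\|_2=1$. Let $\omega$ be a bounded probability density on $J$ and $\bar\omega(a):=\int_a^{a_m}\omega$. Suppose that $\omega\phi^2\log(\sfb/\omega)$, read as $0$ where $\omega\phi^2=0$, is integrable on $G$. Then
$$\log r(Q^\sfc)\ge\int_G\omega\phi^2\log\frac{\sfb}{\omega}-\int_G\bar\omega\,\big(\sfm\phi^2+\sfD\nabla\phi\cdot\nabla\phi\big)\ .$$
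\end{lem}

\begin{proof}
Let $\lambda>r(Q^\sfc)$, $w:=(\lambda-Q^\sfc)^{-1}1$, and $v:=\Pi^\sfc w$. Then $w\ge1/\lambda$ and $\lambda w\ge\int_J\sfb v\,\rd a$. For $\eta>0$ put $y:=\log(v+\eta)$. Testing with $\phi^2/(v+\eta)$ gives
\begin{align*}
\frac{\rd}{\rd a}\int_\Om\phi^2y&=\int_\Om\Big(\phi^2\sfD\nabla y\cdot\nabla y-2\phi\,\sfD\nabla y\cdot\nabla\phi-\frac{\sfm\phi^2v}{v+\eta}\Big)\\
&\ge-\int_\Om\big(\sfD\nabla\phi\cdot\nabla\phi+\sfm\phi^2\big)=:-h(a)\ .
\end{align*}
Integrating and letting $\eta\to0$, we get $\int_\Om\phi^2\log v(a)\ge\int_\Om\phi^2\log w-\int_0^ah$. In particular $\phi^2\log v\in L_1(G)$, and
$$\int_G\omega\phi^2\log v\ge\int_\Om\phi^2\log w-\int_J\bar\omega h\ .$$
On the other hand, Jensen's inequality yields, for almost every $x$ with $\phi(x)\neq0$,
$$\log\lambda+\log w\ge\log\int_J\sfb v\,\rd a\ge\int_J\omega\log\frac{\sfb}{\omega}\,\rd a+\int_J\omega\log v\,\rd a\ .$$
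Multiply by $\phi^2$ and integrate over $\Om$. The finite terms $\int_\Om\phi^2\log w$ cancel, and we let $\lambda\searrow r(Q^\sfc)$.
\end{proof}

\begin{lem}\label{L7}
Suppose (D), and write $\mu^0:=\mu(\cdot,0)$ and $b^0:=b(\cdot,0)$. If regular triples $\sfc_i$ converge in $L_\infty(G)$ to $(0,\mu^0,b^0)$, then $r(Q^{\sfc_i})\to r_0$.
\end{lem}

\begin{proof}
\emph{Lower bound.} Fix $x_0\in\Om$ with $R_0(x_0)>0$; if there is none, there is nothing to prove. Put $\pi(a):=\exp(-\int_0^a\mu^0(s,x_0)\,\rd s)$. For small $\eta>0$ let
$$J_\eta:=\{a\,;\,b^0(a,x_0)>\eta\}\ ,\quad R^\eta:=\int_{J_\eta}b^0(a,x_0)\pi(a)\,\rd a\ ,\quad\omega:=\frac{b^0(\cdot,x_0)\,\pi\,1_{J_\eta}}{R^\eta}\ .$$
Given $\theta\in(0,1)$, choose $\phi$ with support so close to $x_0$ that, for large $i$,
$$\sfb_i\ge(1-\theta)b^0(\cdot,x_0)\ \text{ on }J_\eta\times\operatorname{supp}\phi\ ,\qquad\sfm_i\le\mu^0(\cdot,x_0)+\theta\ \text{ on }J\times\operatorname{supp}\phi\ .$$
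Since $\int_J\bar\omega\,\mu^0(\cdot,x_0)=-\int_J\omega\log\pi$, Lemma~\ref{L6} gives
$$\log r(Q^{\sfc_i})\ge\log\big((1-\theta)R^\eta\big)-\theta a_m-a_m\|\sfD_i\|_\infty\|\nabla\phi\|_2^2\ .$$
Let $i\to\infty$, then $\theta\to0$, and then $\eta\to0$. We obtain $\liminf r(Q^{\sfc_i})\ge R_0(x_0)$, and hence $\liminf r(Q^{\sfc_i})\ge r_0$.

\emph{Upper bound.} Given $\theta>0$, choose a polynomial $\tilde\mu$ with $\theta\le\mu^0-\tilde\mu\le2\theta$ on $\overline G$, and put $g(a,x):=\int_0^a\tilde\mu(s,x)\,\rd s$. Then choose a polynomial $\beta$ with $\theta\le\beta-b^0e^{-g}\le2\theta$ on $\overline G$. Set
$$\rho:=\max_{\overline\Om}\int_J\beta\,\rd a\le e^{2\theta a_m}r_0+2\theta a_m\ ,\qquad H:=e^{2g}\Big(\theta+\int_a^{a_m}\beta\,\rd s\Big)\ .$$
The weight $H$ is smooth and positive on $\overline G$, and $\partial_aH=2\tilde\mu H-\beta e^{2g}$. Let $w\in L_2(\Om)$ and $v=\Pi^{\sfc_i}w$. Testing with $Hv$ and completing the square gives
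$$\frac{\rd}{\rd a}\int_\Om Hv^2\le\int_\Om\Big(\partial_aH-2\sfm_iH+\frac{\sfD_i\nabla H\cdot\nabla H}{2H}\Big)v^2\le-\int_\Om\beta e^{2g}v^2$$
for all large $i$, independently of $w$. Hence $\int_G\beta e^{2g}v^2\le(\rho+\theta)\|w\|_2^2$. For large $i$ we also have $\sfb_i\le\beta e^g$, so the Cauchy-Schwarz inequality in $a$ yields
$$\|Q^{\sfc_i}w\|_2^2\le\rho\int_G\beta e^{2g}v^2\le\rho(\rho+\theta)\|w\|_2^2\ .$$
Letting $i\to\infty$ and then $\theta\to0$ gives $\limsup r(Q^{\sfc_i})\le r_0$.
\end{proof}

\begin{thm}\label{T2}
Suppose \eqref{A} and either (N) or (D). Let $r_0>0$ and $n_0:=1/r_0$. Then there is an unbounded continuum $\mathfrak C$ in $\R\times L_1(G)$ of solutions $(n,u)$ to \eqref{P} with $n>0$. It contains $(n_0,0)$ and no other point with $u=0$, and $\|u\|_\infty\to0$ as $(n,u)\to(n_0,0)$ in $\mathfrak C$. Moreover:
\begin{itemize}
\item[(i)] Suppose that $b/(1+\mu)\to0$ as $\min\{z_1,z_2\}\to\infty$, uniformly on $G$. Then for each $n>n_0$ there is $u\neq0$ with $(n,u)\in\mathfrak C$.
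\item[(ii)] Suppose that, for some $c>0$ and some nonempty open set $G_0\subset G$,
$$|D|+\mu\le c(1+|z|)\quad\text{on }G\ ,\qquad b\ge e^{-c(1+|z|)}\quad\text{on }G_0\ .$$
Then for each $P>0$ there is $(n,u)\in\mathfrak C$ with total population $\int_Gu=P$.
\end{itemize}
\end{thm}

\begin{proof}
\emph{Step 1: regularization.} For integers $j\ge1$ and $u\in L_1(G)$ put
$$z^j[u]:=\Big(\min\{|u|,j\}\,,\,\min\Big\{\int_J|u|\,\rd a,\,j\Big\}\Big)\ ,\qquad\sfc_j(u):=\big(D+j^{-1},\mu,b\big)(\cdot,z^j[u])\ .$$
For fixed $j$ these triples are regular with common constants, and $u\mapsto\sfc_j(u)$ is continuous from $L_1(G)$ with respect to convergence in measure. Lemma~\ref{L4} in case (N) and Lemma~\ref{L7} in case (D) show that
\begin{equation}\label{thr}
r\big(Q^{\sfc_{j_i}(u_i)}\big)\to r_0\qquad\text{if } j_i\to\infty\text{ and }\|u_i\|_\infty\to0\ .
\end{equation}
In particular, $r(Q^{\sfc_j(0)})>0$ for large $j$. By Lemma~\ref{L4}, Corollary~\ref{C1} then applies to the problem with coefficients $\sfc_j(u)$, where $\Sigma=\F=L_1(G)$. We obtain unbounded continua $\mathfrak C_j\subset\R\times\E_1$ of nonnegative solutions on which
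\begin{equation}\label{sat}
n=1/r\big(Q^{\sfc_j(u)}\big)\ge1/(a_m\bar b)\ .
\end{equation}
Each $\mathfrak C_j$ contains a point $(n_0^j,0)$, and $n_0^j\to n_0$ by \eqref{thr}.

\emph{Step 2: a bound independent of $j$.} We claim that for $R>0$ and $k\in(0,1]$ there are constants $C_R$ and $C_{R,k}$ such that
\begin{equation}\label{sup}
\|u\|_\infty\le C_Rk+C_{R,k}\|u\|_1\ ,\qquad(n,u)\in\mathfrak C_j\ ,\quad n\le R\ .
\end{equation}
Let $\sfc:=\sfc_j(u)$, $B:=u(0)$, and $\delta:=\min\{a_m,1/(2R\bar b)\}$. The operator $Sw:=n\int_0^\delta\sfb\,\Pi^\sfc w\,\rd a$ has norm at most $1/2$ in both $L_2(\Om)$ and $L_\infty(\Om)$. We have $B-SB=f:=n\int_\delta^{a_m}\sfb u\,\rd a$. Since $\sfD\ge d_k$ on $\{u>k\}$, Lemma~\ref{L5} gives
$$\|f\|_\infty\le R\bar ba_m\big(k+C(d_k)\,\delta^{-N/2}\|B\|_1\big)\ .$$
The Neumann series for $B$ shows that $\|u\|_\infty\le\|B\|_\infty\le2\|f\|_\infty$. As $\|B\|_1\le R\bar b\|u\|_1$, this proves \eqref{sup}.

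It follows that $\mathfrak C_j$ is unbounded in $\R\times L_1(G)$. Otherwise $u(0)$ would be bounded in $L_2(\Om)$ on $\mathfrak C_j$, and so $u$ would be bounded in $\E_1$.

\emph{Step 3: compactness.} Let $(n_i,u_i)\in\mathfrak C_{j_i}$ be bounded in $\R\times L_1(G)$ with $j_i\to\infty$. We show that a subsequence converges in $\R\times L_1(G)$ to a solution $(n,u)$ of \eqref{P} with $n>0$, and that $n=n_0$ if $u=0$.

By \eqref{sup}, $(u_i)$ and $(u_i(0))$ are uniformly bounded. So the truncation in $z^{j_i}[u_i]$ is inactive for large $i$, and the triples $(\sfD_i,\sfm_i,\sfb_i):=\sfc_{j_i}(u_i)$ are uniformly bounded. For $k>0$ put $y_i:=(u_i-k)^+$. From \eqref{A}, \eqref{en}, and the inequality $|\sfD_i\xi|^2\le|\sfD_i|\,\sfD_i\xi\cdot\xi$ we obtain
\begin{equation}\label{flux}
\|\sfD_i\nabla u_i\|_2\le C\ ,\qquad\|\sfD_i\nabla u_i-\sfD_i\nabla y_i\|_2^2\le Ck\ ,\qquad\|y_i\|_{L_2(J,V)}\le C_k\ ,
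\end{equation}
with $C$ independent of $k$. Thus $(\partial_au_i)$ is bounded in $L_2(J,V')$. Since $L_2(\Om)\dhr V'$, the Arzel\`a-Ascoli theorem lets us assume that $(u_i)$ converges in $C(\overline J,V')$. Now
$$\|y_i-y_l\|_2^2\le\int_G(u_i-u_l)(y_i-y_l)\le2C_k\|u_i-u_l\|_{L_2(J,V')}\ ,$$
and $0\le u_i-y_i\le k$ with $k$ arbitrary. Hence $u_i\to u$ in $L_2(G)$ for some bounded $u\ge0$.

After extracting again, we have $n_i\to n$, where $n>0$ by \eqref{sat}, and $\sfD_i\nabla u_i\rightharpoonup\Phi$ in $L_2(G)$. We may also assume that the coefficients converge boundedly almost everywhere to $(D,\mu,b)(\cdot,u,U)$. For each $k$ we have $y_i\rightharpoonup(u-k)^+$ in $L_2(J,V)$, so \eqref{flux} yields
$$\|\Phi-D(\cdot,u,U)\nabla(u-k)^+\|_2^2\le Ck\ .$$
This identifies $\Phi$ as the flux $D\nabla u$. Both equations of \eqref{P} now pass to the limit, and $u_i(0)\to u(0)$ in $L_2(\Om)$. If $u=0$, then $\|u_i\|_\infty\to0$ by \eqref{sup}, since $k$ is arbitrary. In this case $n=n_0$ by \eqref{thr} and \eqref{sat}.

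\emph{Step 4: the continuum.} Let $\mathfrak X:=\bigcap_l\overline{\bigcup_{j\ge l}\mathfrak C_j}$, with closures taken in $\R\times L_1(G)$. By Step 3, the closed set $\mathfrak X$ consists of solutions with $n>0$, and its only trivial point is $(n_0,0)$. Its bounded subsets are relatively compact, because the $i$-th term of a sequence in $\mathfrak X$ lies within $1/i$ of some $\mathfrak C_{j}$ with $j\ge i$.

Let $\mathfrak C$ be the component of $(n_0,0)$ in $\mathfrak X$. If $\mathfrak C$ were bounded, Lemma~\ref{L3} would give a bounded open set $\mathcal O\ni(n_0,0)$ with $\partial\mathcal O\cap\mathfrak X=\emptyset$. For large $j$, the connected unbounded set $\mathfrak C_j$ meets $\mathcal O$ and hence $\partial\mathcal O$. Step 3 then produces a point of $\partial\mathcal O\cap\mathfrak X$, a contradiction. So $\mathfrak C$ is unbounded. Estimate \eqref{sup} carries over to the points of $\mathfrak X$ with $n<R$, which gives the assertion on $\|u\|_\infty$.

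\emph{Step 5: proof of (i).} By \eqref{en} and Step 3,
$$\int_G(1+\mu)u\le(1+a_m)\|u(0)\|_1\ ,\qquad(n,u)\in\mathfrak C\ .$$
Given $R$, choose $k$ such that $2R(1+a_m)\,b\le1+\mu$ whenever $\min\{z_1,z_2\}>k$. The integral of $u$ over $\{u\le k\}\cup\{U\le k\}$ is at most $k(|G|+|\Om|)$. For $n\le R$ we therefore have
$$\|u(0)\|_1=n\int_Gbu\le\tfrac12\|u(0)\|_1+R\bar bk\,(|G|+|\Om|)\ .$$
So $\|u\|_1$ is bounded on $\mathfrak C\cap\{n\le R\}$, and $n$ must be unbounded on $\mathfrak C$. Connectedness gives (i).

\emph{Step 6: proof of (ii).} Choose an interval $J_0$ and a ball $\Om_0$ with $J_0\times\Om_0\subset G_0$. Apply Lemma~\ref{L6} to $\sfc_j(u)$ with $\omega=1_{J_0}/|J_0|$ and a fixed $\phi\in C_c^1(\Om_0)$. Since $\int_G|z^j[u]|\le(1+a_m)\|u\|_1$, the saturation identity \eqref{sat} gives
$$\log n\le C\,(1+\|u\|_1)\ ,\qquad(n,u)\in\mathfrak C_j\ ,$$
with $C$ independent of $j$. The same bound then holds on $\mathfrak C$. Hence $\|u\|_1$ is unbounded on $\mathfrak C$, and connectedness gives (ii).
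\end{proof}

\begin{example}\label{ex}
\upshape
Let $m>1$, and let $\mu_0,b_0\in C(\overline G)$ be nonnegative with $b_0\not\equiv0$. The logistic porous medium problem
$$\partial_au-\Delta u^m+(\mu_0+U)u=0\ ,\qquad u(0)=n\int_Jb_0u\,\rd a$$
satisfies \eqref{A}, (D), and the hypothesis of (i). It therefore has a nontrivial nonnegative solution for every $n>n_0=1/\max R_0$, with $R_0$ given by \eqref{R0}. If $m\le2$, then (ii) applies too, and every total population $P>0$ is attained for a suitable $n$.
\end{example}

We close by showing that the range in (i) and the growth rate in (ii) are optimal.

\begin{rems}
\upshape
(a) If $\mu_0$ and $b_0$ in Example~\ref{ex} do not depend on $x$, a nontrivial solution exists if and only if $n>n_0$.

\begin{proof}
For $V=H^1(\Om)$, test the equation with $1$. For $V=H_0^1(\Om)$, test with the superharmonic functions $\min\{1,l\varphi_1\}$, where $\varphi_1>0$ is the first Dirichlet eigenfunction, and let $l\to\infty$. With $\pi(a):=\exp(-\int_0^a\mu_0)$ this gives
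$$\frac{\|u(a)\|_1}{\pi(a)}\le\|u(0)\|_1-\int_0^a\frac1{\pi(s)}\int_\Om Uu\,\rd x\,\rd s\ .$$
If the last integral vanishes for some $a>0$, then $u=0$ on $(0,a)\times\Om$, so $u(0)=0$ and $u=0$. Otherwise the birth condition yields $\|u(0)\|_1<nr_0\|u(0)\|_1$, that is, $n>n_0$.
\end{proof}

(b) In Theorem~\ref{T2}(ii), linear growth cannot be replaced by any higher power, either for $\mu$ or for $D$.

\begin{proof}
Let $D=1$, $b=1$, and $\mu=z_1^\kappa$ with $\kappa>1$. Comparison with $y'=-y^{1+\kappa}$ shows that every solution satisfies $u\le(\kappa a)^{-1/\kappa}$. Next, consider Example~\ref{ex} with $V=H_0^1(\Om)$ and $m>2$. Testing with $u^m$ and using the inequalities of Poincar\'e and H\"older, we find that $Y:=\int_\Om u^{m+1}$ satisfies $Y'\le-cY^{2m/(m+1)}$. Hence $\|u(a)\|_{m+1}\le Ca^{-1/(m-1)}$. In both cases the bound is integrable on $J$ and independent of $(n,u)$, so large total populations do not occur.
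\end{proof}
\end{rems}

\end{document}
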